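\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\bs}{\boldsymbol}
\newcommand{\di}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Large population limits of ergodic Nash systems]{Failure of the mean field limit for ergodic Nash systems, and a sharp monotonicity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether stationary Markov equilibria of $N$-player games with long-run average cost converge to the ergodic Mean Field Game. The answer is negative in general. We construct exact symmetric solutions of the ergodic Nash system, with feedbacks that are Lipschitz uniformly in $N$, whose costs stay away from that of the unique mean field equilibrium. This is done for a monotone game on two states, for a class of monotone diffusion games on the line, and for a smooth non-monotone diffusion game on the circle. On the line we obtain a folk theorem in Markov strategies.

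We also identify the scale at which convergence is lost. For strongly displacement monotone data, solutions with mean-field-like feedbacks converge if the dissipativity constant $M_N$ of the equilibrium drift satisfies $NM_N\to\infty$. No symmetry is needed, and the condition is sharp. The case of a monotone nondegenerate diffusion game on a torus is not decided here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the elliptic system
\begin{equation}\label{NS}
\lambda^i-\Delta u^i+H(x^i,m_{\bs x},D_iu^i)+\sum_{j\ne i}D_pH(x^j,m_{\bs x},D_ju^j)\cdot D_ju^i=F(x^i,m_{\bs x}),\qquad 1\le i\le N.
\end{equation}
The unknowns are the numbers $\lambda^i$ and the functions $u^i$ of $\bs x=(x^1,\dots,x^N)$. Each $x^j$ lies in $\R^d$ or in a torus, and $m_{\bs x}=\frac1N\sum_j\delta_{x^j}$. Our aim is to find out whether the solutions of \eqref{NS} must approach, as $N\to\infty$, those of the ergodic Mean Field Game (MFG) system
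\begin{equation}\label{MFG}
\bar\lambda-\Delta v+H(x,\mu,Dv)=F(x,\mu),\qquad \Delta\mu+\operatorname{div}\bigl(\mu D_pH(x,\mu,Dv)\bigr)=0,
\end{equation}
where $\mu$ is a probability measure.

We take $H(x,m,p)=\frac12|p|^2-h(x,m)\cdot p$, and most of the time $h=0$. In the underlying game, player $i$ steers
\[
\di X^i_t=\bigl(h(X^i_t,m_{\bs X_t})+\alpha^i_t\bigr)\di t+\sqrt2\,\di B^i_t,
\]
with independent Brownian motions $B^i$, and pays
\begin{equation}\label{cost}
\limsup_{T\to\infty}\frac1T\,\E\int_0^T\Bigl(\frac12|\alpha_t^i|^2+F(X^i_t,m_{\bs X_t})\Bigr)\di t .
\end{equation}
The feedbacks $\alpha^i=-D_iu^i(\bs X)$ are the stationary Markov (or closed-loop) equilibrium strategies, and $\lambda^i$ is the equilibrium cost. We also treat the analogue of \eqref{NS} on a finite state space.

\subsection{The ergodic convergence problem}
On a finite horizon the closed-loop convergence problem is well understood. For Lasry--Lions monotone data it was solved in \cite{CDLL} by means of the master equation. Lacker \cite{La} showed, without monotonicity, that limit points are weak mean field equilibria. Cirant and Redaelli \cite{CiRe} gave a proof based on estimates for the Nash system itself.

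For ergodic costs, convergence is classical when each player observes only their own state \cite{LL,Fe,ABC}. Cardaliaguet and Rainer \cite{CaRa} showed that it fails when players remember the past positions of their opponents, since deviations can then be detected statistically and punished. Markov strategies lie between these two cases. Cardaliaguet and Rainer point out that for them the problem is open, although the ergodic master equation is solvable \cite{CaPo}. Cohen and Zell \cite{CoZe} record the same open question for finite-state games.

Recent work concerns particular equilibria. Redaelli \cite{Re} proves convergence for one distinguished solution of strongly displacement monotone linear-quadratic Nash systems, namely the long-time limit of the finite-horizon solutions. He also notes the lack of uniqueness results for ergodic Nash systems. Cohen and Zitridis \cite{CoZi} study the long-time limit of open-loop equilibria.

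\subsection{The estimates, and a second branch of solutions}
The proof of Theorem \ref{T1}(a) uses the first step of the following argument of \cite{CiRe}. A one-sided Lipschitz bound on the vector field $\bs p=(D_iu^i)_i$ gives dimension-free bounds on the derivatives $D_ju^i$, $j\ne i$. These make the closed-loop error in the equation for $\bs p$ small, and the monotonicity of the data then returns a one-sided Lipschitz bound.

Let us run this loop formally on \eqref{NS}. If $D\bs p\ge M>0$, then $D_ju^i$ is of order $1/(NM)$, and so is the closed-loop error. If the data are monotone with constant $c_0$, the Riccati equation for $D\bs p$ suggests that
\[
M^2\ge c_0-\frac{C}{NM}.
\]
This inequality allows two regimes: $M$ of order one, and $M$ of order at most $1/N$. On a finite horizon, the terminal condition and a continuity argument keep the solution in the regime where the error is small. A stationary problem has no terminal condition.

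We prove that convergence holds whenever $NM\to\infty$ (Theorem \ref{T1}), and that the second regime does occur. The solutions in it have the form
\begin{equation}\label{ansatz}
u^i(\bs x)=N\Phi(m_{\bs x})+\text{lower order terms},
\end{equation}
where $\Phi$ is conserved by the mean field dynamics of the equilibrium. The quantity $\Phi(m_{\bs X_t})$ then relaxes only over times of order $N$. A single player moves it by an amount of order $1/N$, but the displacement lasts for a time of order $N$. The resulting incentive is of order one, and \eqref{MFG} does not see it.

\subsection{The large population limit}
We carry out \eqref{ansatz} exactly in three settings. In each of them the ergodic MFG system has a unique solution.
\begin{enumerate}[leftmargin=*]
\item \emph{Two states, monotone data} (Theorem \ref{T2}). The MFG splits the population in equal halves. Along a sequence of Nash equilibria, the fraction of players in a given state converges instead to a Beta law, which can be the uniform law on $[0,1]$.
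\item \emph{The line, with data that are both Lasry--Lions and strongly displacement monotone} (Theorem \ref{T3}). Every cost in an open interval is attained exactly by a Markov equilibrium for all large $N$. The interval can be the whole range between the social optimum and the MFG cost.
\item \emph{The circle, with smooth data and nondegenerate noise} (Theorem \ref{T4}). The limit is not even a weak mean field equilibrium. Thus the theorem of \cite{La} has no ergodic counterpart, even for exact, symmetric, Markov equilibria.
\end{enumerate}

\subsection{Further remarks}
These results settle the general question, and also its monotone version on the whole space and on finite state spaces with unrestricted rates. They do not decide the particular system displayed in \cite{CaRa}, which is at once monotone, uniformly nondegenerate and set on a compact space. Each of our examples gives up one of these three properties. In particular, the two-state example uses jump rates that are positive but not bounded below uniformly in $N$.

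Several ingredients have precedents. Doncel, Gast and Gaujal \cite{DGG} give a finite-state example of non-convergence, based on the prisoner's dilemma and on the punishment of a defection. Our strategies have no trigger, and our dynamics are irreducible. For a fixed number of players, infinite-horizon linear-quadratic games may have several linear feedback equilibria \cite{En} and a continuum of nonlinear ones \cite{TM}. Ergodic Bellman equations on the whole space are likewise solvable for a half-line of constants \cite{KS}. The equilibrium dynamics of our two-state game is Kirman's herding model \cite{Ki}. What is new here is that multiplicity survives the limit $N\to\infty$, with regular feedbacks, and changes the limit.

\section{Notation}\label{S2}

We write $D_j=D_{x^j}$, $m_{\bs x^{-i}}=\frac1{N-1}\sum_{j\neq i}\delta_{x^j}$ and $\|\bs x\|_i^2=|x^i|^2+N^{-1}|\bs x|^2$. The generator of the equilibrium dynamics is $\cL$, and its invariant probability measure is $\pi^N$. With this notation \eqref{NS} reads
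\begin{equation}\label{poisson}
\cL u^i+\tfrac12|D_iu^i|^2+F(x^i,m_{\bs x})=\lambda^i .
\end{equation}
A solution is \emph{symmetric} if $\lambda^i=\lambda$ and $u^i(\bs x)=u(x^i,m_{\bs x})$ for all $i$. The function $v$ in \eqref{MFG} is understood up to an additive constant.

A deviating player may use any progressively measurable control with $\E\int_0^T|\alpha^i_t|^2\di t<\infty$ for all $T$. On a compact state space, It\^o's formula shows that every classical solution of the Nash system gives a Nash equilibrium. On the line we shall verify this separately.

Let $\T=\R/2\pi\mathbb Z$. A function of $m\in\mathcal P(\T)$, or of $(x,m)$, is \emph{cylindrical} if it is a smooth function of $x$ and of finitely many Fourier coefficients of $m$. We write $D_m$ for the intrinsic derivative, and a prime for $\partial_x$. If $N$ particles on $\T$ have drift $b(x^j,m_{\bs x})$ and $G$ is cylindrical, then
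\begin{equation}\label{cyl}
D_j[G(m_{\bs x})]=\tfrac1N D_mG(m_{\bs x},x^j),\qquad \cL[G(m_{\bs x})]=\dot G(m_{\bs x})+\tfrac1N\cI G(m_{\bs x}),
\end{equation}
where
\[
\dot G(m)=\int\bigl((D_mG)'+bD_mG\bigr)\di m,\qquad \cI G(m)=\int D^2_mG(m,x,x)\,m(\di x).
\]
Thus $\dot G$ is the derivative of $G$ along the flow $\partial_tm=m''-(bm)'$.

\section{Summary of main results}

\subsection{The threshold}
In this subsection the state space is $\R^d$, $H=\frac12|p|^2$, and the right-hand side of \eqref{NS} is a general function $f^i\in C^2((\R^d)^N)$. We make the following assumptions, with $L,c_0>0$ independent of $N$.
\begin{itemize}[leftmargin=3.2em]
\item[\textbf{(MF)}] $|D_if^i(\bs x)|+\sqrt N\bigl(\sum_{j\ne i}|D_jf^i(\bs x)|^2\bigr)^{1/2}\le L(1+\|\bs x\|_i)$.
\item[\textbf{(D)}] $\sum_i\bigl(D_if^i(\bs x)-D_if^i(\bs y)\bigr)\cdot(x^i-y^i)\ge c_0|\bs x-\bs y|^2$.
\item[\textbf{(C)}] System \eqref{MFG} has a solution with $v\in C^3$, $D^2v$ bounded and $\mu\propto e^{-v}$ of finite second moment. Moreover the consistency error
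\[
e_N=\frac1N\sum_i\|f^i-F(x^i,\mu)\|_{L^1(\mu^{\otimes N})}+\Bigl(\frac1N\sum_i\|D_if^i-D_xF(x^i,\mu)\|^2_{L^2(\mu^{\otimes N})}\Bigr)^{\frac12}
\]
is at most $1$ and tends to $0$.
\end{itemize}

\begin{thm}\label{T1}
Assume \textup{\textbf{(MF)}}, \textup{\textbf{(D)}} and \textup{\textbf{(C)}}. Let $(\lambda^i,u^i)_i$ be a $C^3$ solution of \eqref{NS} with bounded second derivatives, not necessarily symmetric. Suppose that $\bs p=(D_iu^i)_i$ satisfies, for some $M,K>0$ and all $\bs x,\bs y,i$,
\begin{equation}\label{hyp}
\bigl(\bs p(\bs x)-\bs p(\bs y)\bigr)\cdot(\bs x-\bs y)\ge M|\bs x-\bs y|^2,\qquad \sum_{j\neq i}|D_ip^j|^2\le\frac{K^2}N .
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There is $C$, depending only on $L$, $c_0$, $K$ and $v$, such that if $NM\ge C$ then
\[
\frac1N\sum_i|\lambda^i-\bar\lambda|+\frac{W_2(\pi^N,\mu^{\otimes N})}{\sqrt N}+\Bigl(\frac1N\sum_i\|D_iu^i-Dv(x^i)\|_{L^2(\pi^N)}^2\Bigr)^{\frac12}\le C\Bigl(\frac1{NM}+e_N\Bigr).
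\]
\item For every $\gamma>0$ there are data satisfying the assumptions for large $N$, with $\bar\lambda=1$, and symmetric Nash equilibria satisfying \eqref{hyp} with $K=1$, for which $NM\to\gamma$ and $\lambda\to0$.
\end{enumerate}
\end{thm}

\subsection{Monotone games}
In the first game each player lives in $\{0,1\}$ and switches state at a chosen rate $a\ge0$. The running cost is $\frac12(a-1)^2+F(x^i,m_{\bs x^{-i}})$, where
\[
F(x,m)=\kappa\,m(0)m(1)+\eta\,m(x),\qquad \eta\ge0 .
\]
We have $\sum_x(F(x,m)-F(x,m'))(m-m')(x)=\eta|m-m'|^2$. So $F$ is Lasry--Lions monotone, and strictly so if $\eta>0$. Let $\nabla_j$ be the increment under a switch of $x^j$, and let $\mathfrak h(p)=\min_{a\ge0}\{ap+\frac12(a-1)^2\}$. The optimal rate is $(1-\nabla_iu^i)_+$, and the Nash system is
\begin{equation}\label{NS2}
\lambda^i=\mathfrak h(\nabla_iu^i)+\sum_{j\ne i}(1-\nabla_ju^j)_+\nabla_ju^i+F(x^i,m_{\bs x^{-i}}).
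\end{equation}

\begin{thm}\label{T2}
Let $\kappa>6+4\eta$. The ergodic MFG has a unique equilibrium, with $\mu=(\frac12,\frac12)$ and $\bar\lambda=\frac\kappa4+\frac\eta2$. For all large $N$, system \eqref{NS2} has a symmetric solution whose rates are affine in $m_{\bs x^{-i}}$ and lie in $(0,2)$, and for which
\[
\lambda\longrightarrow\bar\lambda-1-\frac\eta2\qquad\text{as }N\to\infty.
\]
Under $\pi^N$, the fraction $m_{\bs x}(1)$ converges in law to $\mathrm{Beta}(\alpha,\alpha)$, with $\alpha=\frac{\kappa-6-4\eta}{8+4\eta}$.
\end{thm}

For $\eta=0$ the coupling does not depend on $x$, as in \cite{CaRa}. If in addition $\kappa=14$, the limit law is uniform.

The second game is set on $\R$. Let $S$ be smooth and even, with $S,S',S''$ bounded, and take
\begin{equation}\label{line}
H=\tfrac12p^2,\qquad F(x,m)=\tfrac12x^2+G\Bigl(\int y\,m(\di y)\Bigr),\qquad G(z)=S(z)-1-\tfrac12z^2 .
\end{equation}
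This coupling is Lasry--Lions monotone and strongly displacement monotone. The number $S(z)$ is the least average cost of a stationary population with mean $z$. Indeed, if $m$ has mean $z$ and is invariant for the feedback $a=m'/m$, then
\[
\frac12\int(a^2+x^2)\,\di m=1+\frac12\int(a+x)^2\di m\ge1+\frac{z^2}2,
\]
with equality for the Gaussian law $\mathcal N(z,1)$. So the socially optimal cost is $\inf S$.

\begin{thm}[A Markov folk theorem]\label{T3}
For the data \eqref{line}, the unique ergodic MFG equilibrium is $v=\frac12x^2$, $\mu=\mathcal N(0,1)$, $\bar\lambda=S(0)$. Let
\[
\limsup_{|z|\to\infty}S(z)<\lambda<S(0).
\]
For all large $N$, system \eqref{NS} has a smooth symmetric solution with constant exactly $\lambda$. It defines a Nash equilibrium with cost $\lambda$. Its feedbacks are Lipschitz in the player's state and in the population mean, uniformly in $N$, and its dynamics is positive recurrent. Under $\pi^N$, $m_{\bs x}$ converges in law to $\mathcal N(Z,1)$, where $Z$ has density proportional to
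\[
\varrho(z)=\exp\Bigl(-\int_1^{|z|}\frac{1+\lambda-S(t)}t\,\di t\Bigr).
\]
\end{thm}

If $S$ is decreasing in $|z|$, this covers every cost strictly between the social optimum and the MFG cost.

\subsection{Games on the circle}

\begin{thm}\label{T4}
There is $\delta>0$ such that the following hold on $\T$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There are cylindrical $h$ and $F$ such that \eqref{MFG} has exactly one solution, which has $\bar\lambda=2\delta$, while for every $N$ system \eqref{NS} has a smooth symmetric solution with $\lambda=0$.
\item In this game, let $\Pi$ be a limit point of the laws of $m_{\bs x}$ under $\pi^N$. Let $(m_t)_{t\ge0}$ be any continuous random flow of measures with $m_t\sim\Pi$ for all $t$. A representative player who faces this flow, with independent noise, has strictly negative long-run cost under the zero control.
\item Statement \textup{(a)} also holds with $h=0$, for another cylindrical $F$, if the $N$-player coupling is $F+N^{-1}F_1+N^{-2}F_2$ for suitable cylindrical $F_1$ and $F_2$.
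\end{enumerate}
\end{thm}

By (b), the limit cost $0$ is not optimal against the limit population. So the limit is not a mean field equilibrium, even if random and time-dependent flows are allowed.

\section{Estimates under a one-sided Lipschitz condition}\label{S4}

In this section $\cL=\Delta-\bs p\cdot D$, and $\|\cdot\|$ is the norm of $L^2(\pi^N)$. By \eqref{hyp}, the measure $\pi^N$ exists, is unique and has moments of all orders. Differentiating \eqref{NS} in $x^k$ gives, for every $k$,
\begin{equation}\label{diff}
-\cL D_ku^i+\sum_{j\ne i}(D_kp^j)^{\mathsf T}D_ju^i=D_kf^i .
\end{equation}
For $k=i$ this reads
\begin{equation}\label{pont}
\cL p^i=E^i-D_if^i,\qquad E^i=\sum_{j\ne i}(D_ip^j)^{\mathsf T}D_ju^i .
\end{equation}

The next lemma is a stationary form of the estimate on skew first derivatives in \cite[Section 4]{CiRe}. The point is the dependence on $M$.

\begin{lem}\label{skew}
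Let $\ell_i$ be the norm in $L^2(\pi^N)$ of $1+\|\bs x\|_i$. Then
\[
\Bigl(\sum_{j\ne i}\|D_ju^i\|^2\Bigr)^{\frac12}\le\frac{L\ell_i}{M\sqrt N},\qquad \|E^i\|\le\frac{KL\ell_i}{NM}.
\]
\end{lem}

\begin{proof}
The function $g=D_ku^i$ has bounded gradient, and $\cL g$ grows at most linearly by \eqref{diff}. It\^o's formula for $|g|^2$ and stationarity give $-\int g\cdot\cL g\,\di\pi^N=\|Dg\|^2\ge0$.

Multiply \eqref{diff} by $D_ku^i$, sum over $k\ne i$ and integrate. The second term becomes the quadratic form of $D\bs p$ at the vector $Du^i$ with its $i$-th block set to zero. Hence
\[
M\sum_{k\ne i}\|D_ku^i\|^2\le\sum_{k\ne i}\int D_kf^i\cdot D_ku^i\,\di\pi^N .
\]
The first estimate follows from \textbf{(MF)}. The second follows from the first, \eqref{hyp} and the Cauchy--Schwarz inequality.
\end{proof}

We now treat \eqref{pont} as a perturbed Pontryagin system, in the spirit of \cite{CJR}.

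\begin{proof}[Proof of Theorem \ref{T1}\textup{(a)}]
Let $\bs X$ be the equilibrium process started from $\pi^N$. Let $\bs Y$ solve $\di Y^i=-Dv(Y^i)\di t+\sqrt2\,\di B^i$ with the same Brownian motions and $\bs Y_0\sim\mu^{\otimes N}$. Each of the two processes is stationary. Put $\xi^i=X^i-Y^i$ and $\zeta^i=p^i(\bs X)-Dv(Y^i)$.

Differentiating \eqref{MFG} gives $(\Delta-Dv\cdot D)Dv=-D_xF(\cdot,\mu)$. Together with \eqref{pont}, this yields
\[
\frac{\di}{\di t}\E[\bs\xi\cdot\bs\zeta]=-\E|\bs\zeta|^2-\sum_i\E\Bigl[\xi^i\cdot\bigl(D_if^i(\bs X)-D_xF(Y^i,\mu)-E^i(\bs X)\bigr)\Bigr].
\]
Add and subtract $D_if^i(\bs Y)$, and use \textbf{(D)} and Young's inequality. Since $\E[\bs\xi\cdot\bs\zeta]$ is bounded in time, we obtain
\[
\sigma^2:=\limsup_{T\to\infty}\frac1{NT}\int_0^T\E\bigl[|\bs\xi|^2+|\bs\zeta|^2\bigr]\di t\le C\Bigl(\frac1N\sum_i\|E^i\|^2+e_N^2\Bigr).
\]
Stationarity gives $\frac1N\sum_i\ell_i^2\le C(1+\sigma^2)$. By Lemma \ref{skew},
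\[
\sigma^2\le C\,\frac{1+\sigma^2}{(NM)^2}+Ce_N^2 .
\]
For $NM$ large this implies $\sigma\le C\bigl((NM)^{-1}+e_N\bigr)$. The pair $(\bs X_t,\bs Y_t)$ is a coupling of $\pi^N$ and $\mu^{\otimes N}$, and $Dv$ is Lipschitz. So the last two terms in the statement are at most $C\sigma$.

Finally, $\lambda^i=\E[\frac12|p^i(\bs X_t)|^2+f^i(\bs X_t)]$ and $\bar\lambda=\E[\frac12|Dv(Y^i_t)|^2+F(Y^i_t,\mu)]$ for every $t$. By \textbf{(MF)},
\[
|f^i(\bs X)-f^i(\bs Y)|\le C\bigl(1+\|\bs X\|_i+\|\bs Y\|_i\bigr)\|\bs\xi\|_i .
\]
Averaging over $i$ and $t$ gives $\frac1N\sum_i|\lambda^i-\bar\lambda|\le C(\sigma+e_N)$.
\end{proof}

\section{The monotone case on the line}\label{S5}

Here $H=\frac12p^2$ and $f^i(\bs x)=\frac12(x^i)^2+G(z)$, where $z=\frac1N\sum_jx^j$. We set $k=N-\frac12$.

In a mean field equilibrium we have $\mu\propto e^{-v}$. So $e^{-v/2}$ is a positive $L^2$ eigenfunction of $-2\partial_x^2+\frac12x^2$, and is therefore the ground state. This gives $v=\frac12x^2$, $\mu=\mathcal N(0,1)$ and $\bar\lambda=1+G(0)$.

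\subsection{Reduction to a Riccati equation}

\begin{lem}\label{red}
Let $P$ be a smooth Lipschitz solution on $\R$ of
\begin{equation}\label{ric}
-P'+NzP+kP^2=G(z)+1-\lambda,
\end{equation}
and let $w'=NP$. Then $u^i=\frac12(x^i)^2+w(z)$ solves \eqref{NS} with $\lambda^i=\lambda$, and $D_iu^i=x^i+P(z)$. In the equilibrium dynamics, the mean $z_t$ has generator
\begin{equation}\label{genz}
\tfrac1N\partial_z^2-(z+P(z))\partial_z,
\end{equation}
and $(X^i_t-z_t)_i$ is an independent ergodic Ornstein--Uhlenbeck process.

Suppose moreover that $w-G$ is bounded above, and that $\E z_T^2=o(T)$ in the equilibrium dynamics from every initial point. Then these feedbacks form a Nash equilibrium with cost $\lambda$.
\end{lem}

\begin{proof}
We have $D_ju^i=P$ for $j\ne i$, and $\Delta u^i=1+P'$. The left-hand side of \eqref{NS} is
\[
\lambda-1-P'+\tfrac12(x^i+P)^2+\sum_{j\ne i}(x^j+P)P=\tfrac12(x^i)^2+\lambda-1-P'+NzP+kP^2 ,
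\]
which equals $f^i$ by \eqref{ric}. With $\bar B=\frac1N\sum_jB^j$ we have
\[
\di z=-(z+P(z))\di t+\sqrt2\,\di\bar B,\qquad \di(X^i-z)=-(X^i-z)\di t+\sqrt2\,\di(B^i-\bar B),
\]
and $\bar B$ is independent of $(B^i-\bar B)_i$.

Let player $i$ use any admissible control, and let $c_t$ be the resulting running cost. It\^o's formula gives
\begin{equation}\label{ver}
\E\int_0^Tc_t\,\di t\ge\lambda T+u^i(\bs X_0)-\E u^i(\bs X_T),
\end{equation}
with equality for the equilibrium control. For that control $\E|u^i(\bs X_T)|=o(T)$, so the cost is $\lambda$.

For any other control there are two cases. If $\liminf_TT^{-1}\E u^i(\bs X_T)\le0$, then \eqref{ver} shows that the cost \eqref{cost} is at least $\lambda$. Otherwise $\E u^i(\bs X_t)\to\infty$. Since $c_t\ge u^i(\bs X_t)-\sup(w-G)$, the cost is then infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\textup{(b)}]
Take $G(z)=-(\frac12+\gamma)z^2$. Then $D_jD_if^i=\delta_{ij}-(1+2\gamma)N^{-2}$. So \textbf{(MF)}, \textbf{(D)} and \textbf{(C)} hold for large $N$, with $\bar\lambda=1$. The function $P(z)=(M-1)z$ solves \eqref{ric} if and only if
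\begin{equation}\label{roots}
\lambda=M,\qquad (N-1)M-kM^2=\gamma .
\end{equation}
For large $N$ the quadratic equation has two roots in $(0,1)$. One tends to $1$, and the other satisfies $NM\to\gamma$. We choose the second.

The symmetric matrix $D\bs p$ has eigenvalues $1$ and $M$, and its off-diagonal entries equal $(M-1)/N$. So \eqref{hyp} holds with $K=1$. The mean is an ergodic Ornstein--Uhlenbeck process, and $w=-\frac N2(1-M)z^2\le G$ for large $N$. Lemma \ref{red} applies, and $\lambda=M\to0$.
\end{proof}

The two roots of \eqref{roots} are the two regimes described in the Introduction.

\begin{rmk}
The second root does not come from including a player's own state in the mean. Let $n=N-1$, let $y$ be the mean of the other players, and take $f^i=\frac12(x^i)^2-(\frac12+\gamma)y^2$. Put $u^i=\frac a2(x^i)^2+bx^iy+\frac{cn}2y^2$ with $b=-a+\varepsilon/n$. The Nash system reduces to $\lambda=a+c$ and
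\[
\frac{a^2}2+\frac{b^2}n=\frac12,\qquad a+c+\frac{\varepsilon-b}n=0,\qquad \frac{b^2}2+c(\varepsilon-b)=-\frac12-\gamma .
\]
At $1/n=0$ this system has the nondegenerate solution $(a,c,\varepsilon)=(1,-1,\gamma)$. The implicit function theorem gives solutions for all large $N$, again with $\lambda\to0$.
\end{rmk}

\subsection{The folk theorem}
Let $G$ and $\lambda$ be as in Theorem \ref{T3}. Put $Q=1+\lambda-S$ and $\nu=S(0)-\lambda>0$, so that
\begin{equation}\label{Qends}
Q(0)=1-\nu<1<\liminf_{|z|\to\infty}Q(z).
\end{equation}
The substitution $P=-z+r/k$ turns \eqref{ric} into
\begin{equation}\label{r}
r'=r^2-(N-1)zr+kQ(z).
\end{equation}
We consider the solution with $r(0)=0$, which is odd.

\begin{lem}\label{asy}
For every $\varepsilon\in(0,1)$ there are $\xi_0,C,N_0$ such that, for $N\ge N_0$, the solution $r$ is defined on $\R$ and
\[
|r(z)|\le C\sqrt N\quad\text{if }|z|\le\frac{\xi_0}{\sqrt N},\qquad\quad |zr(z)-Q(z)|\le\varepsilon\quad\text{if }|z|\ge\frac{\xi_0}{\sqrt N}.
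\]
\end{lem}

\begin{proof}
\emph{Step 1: the inner region.} The function $\rho_N(\xi)=N^{-1/2}r(\xi/\sqrt N)$ solves
\[
\rho_N'=\rho_N^2-\tfrac{N-1}N\,\xi\rho_N+\tfrac kNQ(\xi/\sqrt N),\qquad \rho_N(0)=0 .
\]
The limit equation is $\rho'=\rho^2-\xi\rho+1-\nu$. To solve it, set
\[
g(\xi)=\int_\R|t|^{\nu-1}e^{-(\xi-t)^2/2}\,\di t .
\]
This function is even and positive. It is the profile of a self-similar solution of the heat equation of degree $\nu-1$, so $g''+\xi g'+(1-\nu)g=0$. Hence $\rho=-g'/g$ is a global solution of the limit equation with $\rho(0)=0$. By continuous dependence, $\rho_N\to\rho$ locally uniformly.

Moreover $\xi\rho(\xi)=1-\nu+g''(\xi)/g(\xi)$. The ratio $g''/g$ is the mean of $s^2-1$ under the weight $|\xi-s|^{\nu-1}e^{-s^2/2}$, and it tends to $0$ as $\xi\to\infty$. Therefore $\xi\rho(\xi)\to Q(0)$.

\emph{Step 2: the outer region.} For $z>0$ the function $q=zr$ solves
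\[
q'=\frac{q+q^2}z+z\Bigl(\frac Q2-(N-1)(q-Q)\Bigr).
\]
At a point where $q-Q=\pm\varepsilon$ we therefore have, for large $N$,
\begin{equation}\label{bar}
\pm(q-Q)'\le\frac{C_0}z+C_0-\frac{N\varepsilon z}2 ,
\end{equation}
where $C_0$ depends only on $\|Q\|_\infty$ and $\|Q'\|_\infty$. Choose $\xi_0$ such that $\varepsilon\xi_0^2>4C_0$ and $|\xi_0\rho(\xi_0)-Q(0)|<\varepsilon/2$.

For large $N$, Step 1 gives the first estimate, and also $|q-Q|<\varepsilon$ at $z=\xi_0/\sqrt N$. The right-hand side of \eqref{bar} is negative for all $z\ge\xi_0/\sqrt N$. So $q-Q$ cannot leave $[-\varepsilon,\varepsilon]$, and in particular $r$ does not blow up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{asy}, $|zr|\le C$ and $r^2\le CN$ on $\R$. Equation \eqref{r} then gives $|r'|\le CN$, so $P$ is Lipschitz uniformly in $N$. The generator \eqref{genz} is $\frac1N\partial_z^2-\frac rk\partial_z$. Its invariant density is proportional to
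\[
\varrho_N(z)=\exp\Bigl(-\frac Nk\int_1^{|z|}r(t)\,\di t\Bigr).
\]
Lemma \ref{asy} gives $\varrho_N(z)\to\varrho(z)$ for $z\ne0$.

By \eqref{Qends} and the same lemma, there are $\beta,z_0\in(0,1)$ and $\xi_0$ such that, for large $N$,
\[
\tfrac Nk\,zr\le1-\beta\ \text{ on }[\xi_0/\sqrt N,z_0],\qquad \tfrac Nk\,zr\ge1+\beta\ \text{ on }[1/z_0,\infty).
\]
On the two remaining intervals of $[0,\infty)$ the integral of $|r|$ is bounded uniformly in $N$. Hence
\[
\varrho_N(z)\le C\min\{|z|^{\beta-1},|z|^{-\beta-1}\}.
\]
So $z_t$ is positive recurrent, and by dominated convergence its invariant law converges to that of $Z$. Under $\pi^N$ the vector $(x^i-z)_i$ is independent of $z$, and is distributed as $N$ independent standard Gaussians minus their mean. This gives the limit of $m_{\bs x}$.

It remains to check the last two hypotheses of Lemma \ref{red}, for fixed $N$. Since $r$ is bounded, $w-G\le-\frac{N-1}2z^2+C_N(1+|z|)$ is bounded above. Since $zr$ is bounded, It\^o's formula gives $\E z_T^4\le C_N(1+T^2)$. Positive recurrence implies that $z_T^2/T\to0$ in probability. The fourth moment bound then gives $\E z_T^2=o(T)$.
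\end{proof}

\section{The monotone case on two states}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the mean field game.} With $p=v(1)-v(0)$, the ergodic MFG system is
\[
\bar\lambda=\mathfrak h(p)+F(0,\mu)=\mathfrak h(-p)+F(1,\mu),\qquad \mu(0)(1-p)_+=\mu(1)(1+p)_+ .
\]
The first relation gives $\mathfrak h(p)-\mathfrak h(-p)=\eta(\mu(1)-\mu(0))$, and the left-hand side has the sign of $p$. By the second relation, $\mu(1)-\mu(0)$ has the sign of $-p$. Hence $p=0$, $\mu=(\frac12,\frac12)$ and $\bar\lambda=\frac\kappa4+\frac\eta2$.

\emph{Step 2: a polynomial ansatz.} Let $n=N-1$, fix $i$, and put
\[
s=s^i=2m_{\bs x^{-i}}(x^i)-1\in[-1,1].
\]
Then $F(x^i,m_{\bs x^{-i}})=\frac\kappa4(1-s^2)+\frac\eta2(1+s)$. We look for a solution of the form
\[
u^i=-\frac\theta2\,s-\frac{cn}4\,s^2,\qquad \theta=1-\frac\varepsilon n\in(0,1).
\]
A switch of player $i$ sends $s$ to $-s$, so $\nabla_iu^i=\theta s$. The optimal rate is $1-\theta s\in(0,2)$, and $\mathfrak h(\nabla_iu^i)=\theta s-\frac12\theta^2s^2$.

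There are $n(1+s)/2$ other players in state $x^i$. Each of them has $s^j=s$, and a switch by one of them lowers $s$ by $2/n$. There are $n(1-s)/2$ players in the opposite state. Each of them has $s^j=-s-2/n$, and a switch by one of them raises $s$ by $2/n$. The total rates of these two moves are
\[
r_-=\frac{n(1+s)}2(1-\theta s),\qquad r_+=\frac{n(1-s)}2\Bigl(1+\theta s+\frac{2\theta}n\Bigr),
\]
so that
\[
r_--r_+=(\varepsilon+\theta)s-\theta,\qquad r_-+r_+=n(1-\theta s^2)+\theta(1-s).
\]
When $s$ changes by $\pm2/n$, the value $u^i$ changes by $\mp(\theta/n+cs)-c/n$. Therefore \eqref{NS2} reads
\[
\lambda=\theta s-\frac{\theta^2s^2}2+\Bigl(\frac\theta n+cs\Bigr)(r_--r_+)-\frac cn(r_-+r_+)+\frac\kappa4(1-s^2)+\frac\eta2(1+s).
\]
The right-hand side is a quadratic polynomial in $s$. The identity holds for all $s$ provided that
\begin{equation}\label{alg}
c\theta\Bigl(1-\frac1n\Bigr)=\theta+\frac{\theta(\varepsilon+\theta)}n+\frac\eta2,\qquad c(\varepsilon+2\theta)=\frac{\theta^2}2+\frac\kappa4,
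\end{equation}
and $\lambda=\bar\lambda-c-\theta(\theta+c)/n$.

\emph{Step 3: solving \eqref{alg}.} These are two equations for $(c,\varepsilon)$ which depend smoothly on $1/n$. At $1/n=0$ they become $c=1+\frac\eta2$ and $c(\varepsilon+2)=\frac12+\frac\kappa4$, which give $\varepsilon=2\alpha>0$. The Jacobian at this point is triangular and invertible. By the implicit function theorem, \eqref{alg} has a solution for all large $N$, with $c\to1+\frac\eta2$ and $\varepsilon\to2\alpha$. In particular $\theta\in(0,1)$ and $\lambda\to\bar\lambda-1-\frac\eta2$.

\emph{Step 4: the invariant law.} Put $\alpha_N=\varepsilon/(2\theta)$, so that $\alpha_N\to\alpha$. The number $j$ of players in state $1$ is a birth and death chain with birth rate $\frac{2\theta}n(N-j)(j+\alpha_N)$ and death rate $\frac{2\theta}nj(N-j+\alpha_N)$. By detailed balance, its invariant law is proportional to
\[
\binom Nj\Gamma(j+\alpha_N)\Gamma(N-j+\alpha_N).
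\]
This is a binomial law whose parameter has distribution $\mathrm{Beta}(\alpha_N,\alpha_N)$. Hence $j/N$ converges in law to $\mathrm{Beta}(\alpha,\alpha)$.
\end{proof}

In this equilibrium the mean of $j$ relaxes at rate $2\varepsilon/n$. This is again the critical order of Theorem \ref{T1}.

\section{The case of the circle}\label{S7}

We first construct a mean field flow with a conserved quantity $\Phi$, and then read off the data from \eqref{ansatz}. There are two small parameters, $\delta$ and $\eta$. All constants $C$, and those implied by $O(\cdot)$, are independent of both.

\subsection{A flow with a conserved quantity}
Let $z_k(m)=\int e^{\ii kx}\di m$, and write $z=z_1$ and $y=z_2$. For a complex cylindrical function $A(m)$, consider the drift $b(x,m)=2\im(Ae^{-\ii x})$. Along its flow,
\begin{equation}\label{modes}
\dot z_k=-k^2z_k+k(Az_{k-1}-\bar Az_{k+1}).
\end{equation}
We want to freeze $|z|$ when it is small. This cannot be done for every $m$, because the map $A\mapsto A-\bar Ay$ degenerates when $|y|=1$. We therefore modify $z$.

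Fix a smooth $\theta\colon\R\to[0,1]$ which equals $1$ on $(-\infty,\frac1{16}]$ and $0$ on $[\frac14,\infty)$. Put
\[
\omega(t)=\exp\int_0^t\frac{\theta(s)-1}{8s}\,\di s,\qquad \zeta=\omega(|y|^2)\,z,\qquad R=|\zeta|^2 .
\]
Then $2^{-1/2}\le\omega\le1$ on $[0,1]$, and $\zeta=z$ when $|y|\le\frac14$. From now on $\theta$, $\omega$ and $\omega'$ are evaluated at $|y|^2$. By \eqref{modes},
\[
\dot\zeta=-\theta\zeta+T_mA,\qquad T_mA=\omega\,(A-\bar Ay)+4z\,\omega'\re\bigl(\bar y(Az-\bar Az_3)\bigr).
\]
If $\eta$ is small, the real-linear map $T_m$ has an inverse of norm at most $C$ whenever $|y|\le\frac34$ and $|z|\le3\eta$.

Fix a smooth $\chi_0\colon\R\to[0,1]$ such that $\chi_0=1$ on $(-\infty,1]$, $\chi_0<1$ on $(1,\infty)$, $\chi_0=0$ on $[4,\infty)$, and
\begin{equation}\label{flat}
\chi_0'(s)=0\quad\text{whenever}\quad\chi_0(s)^2=\tfrac12 .
\end{equation}
Set $\chi=\chi_0(R/\eta^2)$ and
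\[
A=(1+\ii)\chi\theta\text{-scaled inverse of }\zeta,\quad\text{that is,}\quad A=T_m^{-1}\bigl((1+\ii)\chi\theta\,\zeta\bigr),
\]
extended by zero where $\chi\theta=0$. Then $A$ is cylindrical, $|A|\le C|z|$, and $A=0$ for $|z|\ge3\eta$. Moreover,
\begin{equation}\label{flow}
\dot\zeta=\theta\,(\chi-1+\ii\chi)\,\zeta,\qquad \dot R=-2\theta(1-\chi)R\le0 .
\end{equation}

Finally, let $\psi$ be smooth with $\psi'(0)=-\delta$, $-\delta\le\psi'<0$ on $[0,\eta^2)$ and $\psi'=0$ on $[\eta^2,\infty)$. Put $\Phi=\psi(R)$. Since $\dot R=0$ where $R\le\eta^2$, we have
\begin{equation}\label{cons}
\dot\Phi=0\quad\text{on }\mathcal P(\T).
\end{equation}
Also $|D_m\Phi|\le C\delta|z|$, and $D_m\Phi=0$ for $|z|\ge3\eta$. On the set $\{|y|<\frac14\}$ we have $D_mR=2\re(\ii\bar ze^{\ii x})$, and so
\begin{equation}\label{ito}
\cI R=2,\qquad \int|D_mR|^2\di m=2|z|^2-2\re(\bar z^2y)\ge R,\qquad \cI\Phi=-2\delta\ \text{ if }z=0 .
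\end{equation}

\subsection{The two games}
\emph{Game} (a). Define
\[
h=b+D_m\Phi,\qquad F=-\tfrac12|D_m\Phi|^2-\cI\Phi,\qquad u^i(\bs x)=N\Phi(m_{\bs x}).
\]
By \eqref{cyl}, $D_iu^i=D_m\Phi(m_{\bs x},x^i)$, so the equilibrium drift is $b$. By \eqref{cyl} and \eqref{cons}, $\cL u^i=\cI\Phi$. Hence \eqref{poisson} holds with $\lambda^i=0$, for every $N$.

\emph{Game} (c). Let $h=0$ and $V=-2\re(Ae^{-\ii x})$, so that $V'=-b$. Let $\varphi(\cdot,m)$ be the primitive of $D_m\Phi(m,\cdot)$ with zero average. Put
\[
U=V-\varphi,\qquad u^i(\bs x)=N\Phi(m_{\bs x})+U(x^i,m_{\bs x}).
\]
The equilibrium drift is $-D_iu^i=b-N^{-1}b_1$, where $b_1(x,m)=D_mU(x,m,x)$. We define the $N$-player coupling to be $-\cL u^i-\frac12|D_iu^i|^2$, so that \eqref{poisson} holds with $\lambda^i=0$. This expression has no term of order $N$, by \eqref{cons}. It is therefore of the form $F+N^{-1}F_1+N^{-2}F_2$, evaluated at $(x^i,m_{\bs x})$, with cylindrical coefficients and
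\begin{equation}\label{Fc}
F=-U''-bU'-\dot U-\tfrac12b^2-\cI\Phi+\int b_1D_m\Phi\,\di m .
\end{equation}

By \eqref{flow}, $\dot\chi$ is bounded by $C$, and $\psi'(R)$ is constant along the flow. It follows that $V$, $\dot V$ and their $x$-derivatives are $O(|z|)$, while $\varphi$, $\dot\varphi$ and their $x$-derivatives are $O(\delta|z|)$. All these functions vanish for $|z|\ge3\eta$. In both games we thus have
\begin{equation}\label{small}
\|h(\cdot,m)\|_\infty+\osc F(\cdot,m)\le C|z|\,\mathbf 1_{\{|z|<3\eta\}} .
\end{equation}

\subsection{Uniqueness for the mean field system}

\begin{proof}[Proof of Theorem \ref{T4}\textup{(a)} and \textup{(c)}]
It remains to solve \eqref{MFG}. Let $(\bar\lambda,v,\mu)$ be a solution, and evaluate all functions of the measure at $\mu$.

By the maximum principle, $\min F\le\bar\lambda\le\max F$. So $|v''|\le\frac12|v'|^2+|h||v'|+\osc F$. Since $v'$ vanishes somewhere, \eqref{small} and Gronwall's lemma give, for small $\eta$,
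\begin{equation}\label{grad}
\|v'\|_\infty\le C\osc F .
\end{equation}
If $|z|\ge3\eta$, then $h=v'=0$. So $\mu$ is uniform and $z=0$, a contradiction. Hence $|z|<3\eta$. Testing the Fokker--Planck equation with $e^{2\ii x}$ gives $|y|\le C\eta<\frac14$. In particular $\zeta=z$ and $\theta=1$ near $\mu$. We claim that $z=0$.

In game (a), $\osc F\le C|z|^2$. Test the Fokker--Planck equation with $e^{\ii x}$, and use \eqref{flow} and \eqref{grad}:
\[
0=(\chi-1+\ii\chi)z+\ii\int(D_m\Phi-v')e^{\ii x}\di\mu=(\chi-1+\ii\chi)z+O\bigl((\delta+\eta)|z|\bigr).
\]
Since $|\chi-1+\ii\chi|\ge2^{-1/2}$, this forces $z=0$ when $\delta$ and $\eta$ are small.

In game (c), put $w=(1+\ii)\chi z$. Then $A=(w+\bar wy)/(1-|y|^2)$, and $|y|+|\dot y|\le C\eta$. So $A-w$ and $\dot A-\dot w$ are $O(\eta|z|)$. By \eqref{Fc}, \eqref{grad} and the identity $-V''=V$, the first equation in \eqref{MFG} becomes
\[
-v''=-2\re\bigl((w-\dot w)e^{-\ii x}\bigr)+\text{constant}+O\bigl((\delta+\eta)|z|\bigr).
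\]
Since $\mu\propto e^{-v}$, we also have $z=-\frac1{2\pi}\int ve^{\ii x}\di x+O(|z|^2)$. Therefore $z=w-\dot w+O((\delta+\eta)|z|)$. By \eqref{flow} this reads
\[
\Xi\,z=O\bigl((\delta+\eta)|z|\bigr),\qquad \Xi=1-(1+\ii)\bigl(\chi(2-\chi)-\dot\chi-\ii\chi^2\bigr).
\]
Here $\dot\chi=-2s\chi_0'(s)(1-\chi_0(s))$ with $s=R/\eta^2$. So $\Xi$ is a continuous function of $s$ alone, and it equals $1$ for $s\ge4$. It can vanish only if $\chi^2=\frac12$ and $\chi(2-\chi)-\dot\chi=\frac12$. By \eqref{flat}, the first condition gives $\chi(2-\chi)-\dot\chi=\sqrt2-\frac12$, so the two conditions are incompatible. Thus $|\Xi|$ has a positive lower bound depending only on $\chi_0$, and again $z=0$ for small $\delta$ and $\eta$.

In both games, \eqref{small} and \eqref{grad} now give $h=v'=0$, so $\mu$ is uniform. By \eqref{ito}, $F(\cdot,\mu)\equiv2\delta$ at the uniform measure. Hence this measure does solve \eqref{MFG}, with $v=0$ and $\bar\lambda=2\delta$.
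\end{proof}

\subsection{The limit is not a weak equilibrium}

\begin{proof}[Proof of Theorem \ref{T4}\textup{(b)}]
For every cylindrical $G$, invariance of $\pi^N$ and \eqref{cyl} give
\begin{equation}\label{stat}
\int\bigl(N\dot G+\cI G\bigr)(m_{\bs x})\,\pi^N(\di\bs x)=0 .
\end{equation}
In particular $\int\dot G\,\di\Pi=0$.

\emph{Step 1: the support of $\Pi$.} By \eqref{modes}, $|y|^2$ is strictly decreasing along the flow where $|y|>\frac18$, provided that $\eta$ is small. Take $G=g(|y|^2)$ with $g'\ge0$ and $g'>0$ exactly on $(\frac1{64},\infty)$. This shows that $|y|\le\frac18$ $\Pi$-almost surely. The same argument and \eqref{flow} then give $R\le\eta^2$ $\Pi$-almost surely.

\emph{Step 2: $\Pi(0<R<\eta^2)>0$.} Given $\varepsilon>0$, take $g$ smooth and convex, with $-1\le g'\le0$ and $g''\ge\frac1{4\varepsilon}$ on $[\eta^2-\varepsilon,\eta^2+\varepsilon]$. Apply \eqref{stat} to $G=g(R)$. Since $\dot G=g'(R)\dot R\ge0$, we get in the limit
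\[
\int g''(R)\Bigl(\int|D_mR|^2\di m\Bigr)\Pi(\di m)\le\|\cI R\|_\infty .
\]
Letting $\varepsilon\to0$ and using \eqref{ito}, we find $\Pi(R=\eta^2)=0$.

Next, \eqref{stat} with $G=\Phi$ and \eqref{cons} give
\begin{equation}\label{zero}
\int\cI\Phi\,\di\Pi=0 .
\end{equation}
By \eqref{ito}, this rules out $\Pi(R=0)=1$. The claim follows.

\emph{Step 3: the deviation.} Let $Y$ be the state of a player who uses the zero control against the flow $(m_t)$. Conditionally on the flow, $Y$ is a nondegenerate diffusion on $\T$ with bounded drift. By Aronson's Gaussian lower bound for the fundamental solution \cite{Ar}, the conditional density of $Y_t$ is at least a constant $c>0$ for all $t\ge1$.

By \eqref{zero}, the expected running cost at any time $t\ge1$ is
\[
\E F(Y_t,m_t)=-\frac12\,\E|D_m\Phi(m_t,Y_t)|^2\le-2\pi c\int\psi'(R)^2R\,\di\Pi .
\]
The right-hand side does not depend on $t$, and it is strictly negative by Step 2.
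\end{proof}

\begin{rmk}
The following heuristic, related to the impossibility of collusion under Brownian monitoring \cite{SS}, explains why none of our examples is at once compact, nondegenerate and monotone. Where $\Phi$ is extremal the collective incentive vanishes, so each extremal level set should carry a mean field equilibrium. Under monotonicity there is only one such equilibrium, and it sits at the maximum of $\Phi$. In Theorem \ref{T3} the infimum of $\Phi$ is at infinity. In Theorem \ref{T2} the minimum is on the boundary of the simplex, where a jump rate vanishes. In Theorem \ref{T4} it is carried by a rotating flow, which the stationary system \eqref{MFG} does not detect.
\end{rmk}

\end{document}
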